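\documentclass[aps,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}

\begin{document}

\title{Shadow and Strong Lensing of the Modified Bardeen Black Hole: Exact Constraints and Unique Recovery of the Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modified Bardeen black hole depends on a charge $q$ and on two lapse parameters $g$ and $\mu$. Molla et al.\ bounded $q$ and $\mu$ at one value of $g$, and argued from numerical examples that strong lensing separates this black hole from the Schwarzschild and Bardeen ones. We treat the whole regular family $\mu M<g^3$ analytically, with the mass and distance taken as known. We first obtain the exact parameter region allowed by a shadow measurement, for every $g$. We then prove that, at any fixed $g$, the shadow radius and the relative magnification $r_{mag}$ determine $|q|$ and $\mu$ uniquely. This holds for shadow radii up to $2\sqrt{10}\,M$, which covers the $2\sigma$ ranges for M87* and Sgr~A*. When $g$ is unknown, the same two observables still fix the sign of $\mu$. Hence no member with $\mu\neq0$ imitates a Bardeen or Schwarzschild black hole of equal mass. For $\mu>0$ we find that $r_{mag}$ always lies below its Schwarzschild value, and that the opposite signature reported earlier belongs to singular geometries. Finally, we show that the image separation $S$ cannot in general supply the remaining parameter: there is an open set of triples $(\theta_\infty,S,r_{mag})$, each produced by at least two different regular black holes.
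\end{abstract}

\maketitle

\section{Introduction}

The images of M87* and Sgr~A* taken by the Event Horizon Telescope (EHT) \cite{EHT1,EHT2} have made the region near the photon sphere accessible to measurement. They allow black holes without a central singularity, of which Bardeen's \cite{Bardeen} is the prototype, to be compared with data.

De Lorenzo et al.\ \cite{DeLorenzo} observed that a clock at the centre of most regular black holes is not delayed relative to infinity. They multiplied $g_{tt}$ of the Hayward metric by a factor that produces a finite delay and has the $r^{-3}$ tail of the one-loop correction. The modified Bardeen black hole of Pourhassan and Debnath \cite{Pourhassan} is the corresponding deformation of Bardeen's metric.

Light that winds around a black hole forms relativistic images \cite{Virbhadra}. In the strong deflection limit \cite{Bozza,Tsukamoto} these are described by their limiting position $\theta_\infty$, a separation $S$ and a relative magnification $r_{mag}$. These observables were computed for the Bardeen black hole by Eiroa and Sendra \cite{Eiroa}, and for the modified Hayward black hole by Zhao and Xie \cite{Zhao}. The work closest to ours is that of Molla, Ali, Debnath and Gunasekaran \cite{Molla}. They derived EHT intervals for $q$ and $\mu$ in the modified Bardeen metric at $g/2M=0.2$. From tables of the observables at selected parameters, they concluded that it can be told apart from the Schwarzschild and Bardeen metrics.

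There are also model-independent results. Yang and L\"u \cite{Yang} bounded the shadow using the null energy condition, and Gallo and M\"adler \cite{Gallo} bounded the Lyapunov exponent. Igata \cite{Igata} and Kumar Walia et al.\ \cite{Walia26} expressed this exponent, which is equivalent to $r_{mag}$, through the matter at the photon sphere. It is known that different metrics can cast the same shadow \cite{Lima}. The idea of lifting that degeneracy with the Lyapunov exponent appears in Refs.~\cite{Walia26,Walia25,Liu,Han}. To our knowledge, none of these works decides whether the observables of the modified Bardeen black hole determine its parameters.

We address that question for the whole regular family. The main statement is that $\theta_\infty$ and $r_{mag}$ determine $q$ and $\mu$ at every fixed $g$ (Result~\ref{r:unique}), and determine the sign of $\mu$ without knowledge of $g$ (Result~\ref{r:sign}). Adding $S$ does not in general determine $g$ (Result~\ref{r:twins}). All arguments are analytic, and the decimal numbers that we derive are evaluations of closed formulas.

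The paper is arranged as follows. Section~\ref{s:metric} identifies the regular parameters and studies the photon spheres. Section~\ref{s:shadow} gives the exact shadow constraint and applies it to M87* and Sgr~A*. Section~\ref{s:lensing} treats strong lensing and contains the uniqueness and degeneracy proofs. Section~\ref{s:comparison} discusses the observational consequences, and Section~\ref{s:conclusions} concludes.

\section{Modified Bardeen black holes and null geodesics}\label{s:metric}

The static line element is
\begin{equation}\label{metric}
ds^2=-hG\,dt^2+\frac{dr^2}{h}+r^2d\Omega^2,\qquad
h=1-\frac{2Mr^2}{(r^2+q^2)^{3/2}},\qquad
G=1-\frac{\mu M}{(r^2+g^2)^{3/2}} .
\end{equation}
We take $q\ge0$ and $g>0$, and set $M=1$. The scaled parameters of Ref.~\cite{Molla} are $\tilde q=q/2$, $\tilde g=g/2$ and $\tilde\mu=\mu/8$. It is convenient to use
\begin{equation}
\psi=1-h,\qquad \eta=1-G,\qquad p=\frac{q^2}{r^2+q^2},\qquad \tau=\frac{g^2}{r^2+g^2},\qquad s=1-\tau .
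\end{equation}
For $q>0$ we have $\psi=2\sqrt p\,(1-p)/q$, which is largest at $p=1/3$. A horizon therefore exists exactly when $q\le q_e=4/(3\sqrt3)$. The outer horizon satisfies $r_+\le2$, and $p<1/3$ outside it.

The delay of a central clock is finite only if $G(0)>0$, that is, if $\mu<g^3$. For $\mu>g^3$ the function $G$ has a simple zero at
\begin{equation}\label{rs}
r_s=(\mu^{2/3}-g^2)^{1/2}.
\end{equation}
If $h(r_s)\ne0$, the Ricci scalar diverges there as $h(r_s)/[2(r-r_s)^2]$. This singularity is naked when $r_s>r_+$. We therefore work with the regular family
\begin{equation}
\mathcal F=\{(q,g,\mu):\ 0\le q\le q_e,\ g>0,\ \mu<g^3\}.
\end{equation}
It includes all negative $\mu$. We keep $q=0$ as a boundary case, although its centre is singular.

A light ray with impact parameter $u$ obeys
\begin{equation}\label{orbit}
\Big(\frac{d\ln r}{d\phi}\Big)^2=F-1=h\Big(\frac1{u^2V}-1\Big),\qquad
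F=\psi+\frac{r^2}{u^2G},\qquad V=\frac{hG}{r^2}.
\end{equation}
Photon spheres are the critical points of $V$ in $r>r_+$. From now on a dot denotes $d/d\ln r$. We have
\begin{equation}\label{rules}
\dot\psi=-\psi(1-3p),\qquad \dot p=-2p(1-p),\qquad \dot\tau=-2s\tau,\qquad \dot\eta=-3s\eta .
\end{equation}
Introduce
\begin{equation}
P=\frac{\dot h}{h}=\frac{\psi(1-3p)}{1-\psi}>0,\qquad
Q=\frac{\dot G}{G}=\frac{3s\eta}{1-\eta},\qquad
\gamma=1-3p-\frac{6p(1-p)}{1-3p}.
\end{equation}
Equation~(\ref{rules}) gives $\dot P=-P(P+\gamma)$ and $\dot Q=-Q(3-5\tau+Q)$. A photon sphere is a solution of $P+Q=2$. It is a nondegenerate maximum of $V$ when
\begin{equation}\label{Delta}
\Delta\equiv-\frac{d^2\ln V}{d(\ln r)^2}=P(P+\gamma)+Q(3-5\tau+Q)
\end{equation}
is positive.

\subsection{Consequences of the horizon and of regularity}

Put $w=\sqrt{3p}\in[0,1)$. The condition $q\le q_e$ gives $\psi\ge w(3-w^2)/2$, and hence
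\begin{equation}
P\ge P_e(w)=\frac{w(3-w^2)(1+w)}{(1-w)(2+w)} .
\end{equation}
The function $P_e$ is increasing. It equals $2.22\ldots$ at $p=1/9$ and $5.27\ldots$ at $p=1/5$. The function $\gamma$ decreases with $p$, from $1$ at $p=0$ to $-2/9$ at $p=1/9$. Moreover,
\begin{equation}
\frac{P_e}{2}+\gamma=\frac{12+27w-3w^2-21w^3-7w^4}{6(1+w)(2+w)}>0,
\end{equation}
because the numerator is at least $12-4w$. Outside the horizon we therefore have
\begin{equation}\label{Pbounds}
-\frac P2<\gamma\le1,\qquad
P\le5\ \Rightarrow\ p<\frac15,\qquad
P\le2\ \Rightarrow\ p<\frac19\ \text{ and }\ \gamma>-\frac29 .
\end{equation}

Regularity means that $\eta<\tau^{3/2}$. With $k=\sqrt\tau$, this gives
\[
Q<\frac{3k^3(1+k)}{1+k+k^2}\le2k^2,
\]
where the last step is equivalent to $k+k^2\le2$. For $\mu\le0$ we have instead $-1<\eta/(1-\eta)\le0$. Thus
\begin{equation}\label{Qbounds}
0<Q<2\tau\quad(\mu>0),\qquad\qquad -3s<Q\le0\quad(\mu\le0).
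\end{equation}

\subsection{Photon spheres}

Consider a photon sphere with $\mu\le0$, and write $x=-Q$. Then $P=2+x<5$, and Eqs.~(\ref{Delta}) and (\ref{Pbounds}) give
\begin{equation}\label{Dneg}
0<2-x+\tfrac32x^2\le\Delta\le\Delta_0\equiv6+(2+5\tau)x+2x^2 .
\end{equation}

Next consider a photon sphere with $\mu>0$ at which $G\ge1/2$. Then $Q\le3s$ and $P=2-Q<2$, so
\begin{equation}\label{Dpos}
\Delta=P(P+\gamma-Q)+5sQ\ge(2-Q)\big(\tfrac{16}9-2Q\big)+\tfrac53Q^2=\tfrac19(32-52Q+33Q^2)>0 .
\end{equation}

Since $G$ is monotone, the part of the exterior where $G\ge1/2$ is an interval extending to infinity. Every critical point of $V$ in this interval is a strict maximum. It follows that \emph{the interval contains at most one photon sphere, and this sphere is nondegenerate.}

Some restriction on $G$ is needed here. The parameters $q=0$, $g^2=9900$, $\mu=\frac{175}{178}\times10^6$ belong to $\mathcal F$. At $r=10$ they give $P=1/4$, $Q=7/4$ and $\Delta=-3/80$, which is a stable photon sphere.

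\section{Shadows of the modified Bardeen black hole}\label{s:shadow}

For a distant observer, the shadow radius $u_{ph}$ is given by $u_{ph}^{-2}=\max_{r>r_+}V$.

We start with the Bardeen case $\mu=0$, studied in Ref.~\cite{Eiroa}. There $P=2$, so $\psi=2/[3(1-p)]$ at the photon sphere. Using $r=2(1-p)^{3/2}/\psi$, we find
\begin{equation}\label{bardeen}
r_{ph}=3(1-p)^{5/2},\qquad q^2=9p(1-p)^4,\qquad u_{ph}^2=\frac{27(1-p)^6}{1-3p}.
\end{equation}
As $q$ grows from $0$ to $q_e$, the value of $p$ grows from $0$ to $p_e\simeq0.1006$. Meanwhile $u_{ph}^2$ falls strictly from $27$ to $u_e^2\simeq20.47$.

In particular, $r^2/h>20$ throughout the exterior of every member of $\mathcal F$. Hence $G>1/2$ wherever $V\ge1/40$. Together with Section~\ref{s:metric}, this gives the following fact, which we use repeatedly.
\begin{quote}
$(\ast)$ A photon sphere with $1/V\le40$ is the unique global maximum of $V$. It is nondegenerate, it is the outermost photon sphere, and it has $G>1/2$.
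\end{quote}

The potential is linear in $\mu$, so the relation between $\mu$ and the shadow can be inverted. The inequality $V(r)\le u^{-2}$ is equivalent to
\[
\mu\ge(r^2+g^2)^{3/2}\Big(1-\frac{r^2}{u^2h}\Big).
\]
The right side tends to $-\infty$ both at $r_+$ and at infinity, so it attains a maximum. It also increases strictly with $u$, and with $q$ through $h$. This proves the first part of the following statement.

\begin{result}\label{r:shadow}
A member of $\mathcal F$ has shadow radius $u$ if and only if
\begin{equation}\label{muu}
\mu=\mu_u(q,g)\equiv\max_{r>r_+}\ (r^2+g^2)^{3/2}\Big(1-\frac{r^2}{u^2h(r)}\Big).
\end{equation}
The function $\mu_u$ increases strictly with $u$ and with $q$. A measurement $u_-\le u_{ph}\le u_+$ allows exactly those members with $\mu_{u_-}\le\mu\le\mu_{u_+}$. If $g^2\ge\frac32u^2$, then every $q\in[0,q_e]$ occurs in a member of $\mathcal F$ with shadow radius $u$.
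\end{result}

To prove the last claim, set $\mu=g^3$. Then $G=1-(1+r^2/g^2)^{-3/2}<3r^2/(2g^2)$, so $u_{ph}^2>2g^2/3\ge u^2$. It follows that $\mu_u(q,g)<g^3$ for every $q$.

\subsection{Constraints from M87* and Sgr A*}

We use the same input as Ref.~\cite{Molla}. The measured diameters are $42\pm3\ \mu$as for M87* and $51.8\pm2.3\ \mu$as for Sgr~A*. The adopted masses and distances give Schwarzschild diameters of $39.9265\ \mu$as and $52.77\ \mu$as. The resulting $1\sigma$ bands are
\begin{equation}\label{bands}
25.76\le u_{ph}^2\le34.30\quad(\text{M87*}),\qquad\qquad 23.76\le u_{ph}^2\le28.38\quad(\text{Sgr A*}).
\end{equation}
Both $2\sigma$ bands lie below $u_{ph}^2=40$. Result~\ref{r:shadow} converts these bands into the exact allowed regions.

A simple necessary condition follows by evaluating Eq.~(\ref{muu}) at $r=3$, where $h\ge1/3$:
\begin{equation}\label{lower}
\mu\ge(9+g^2)^{3/2}\Big(1-\frac{27}{u_-^2}\Big)\qquad\text{for every }q .
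\end{equation}
Table~\ref{t:mu} shows that this already narrows the earlier intervals considerably.

\begin{table}[h]
\caption{Intervals for $\tilde\mu=\mu/8M^2$ at $g/2M=0.2$. In the last column, the lower end comes from Eq.~(\ref{lower}) and the upper end from regularity.}\label{t:mu}
\begin{tabular}{lcc}
\hline\hline
 & Ref.~\cite{Molla} & Necessary in $\mathcal F$\\
\hline
M87* & $-0.89\le\tilde\mu\le0.4$ & $-0.167\le\tilde\mu<0.008$\\
Sgr A* & $-1.38\le\tilde\mu\le0.1$ & $-0.474\le\tilde\mu<0.008$\\
\hline\hline
\end{tabular}
\end{table}

The charge behaves differently. The value $u_{ph}^2=26$ lies in both bands. By Result~\ref{r:shadow}, neither shadow restricts $q$ at all once $g\ge6.25$. The bound $|q|\le0.058$ reported for Sgr~A* in Ref.~\cite{Molla} is too strong at any $g$. Indeed, the Bardeen black hole with $p=0.04$ has $\tilde q\simeq0.276$ and $u_{ph}^2\simeq24.02$, inside the band. A second observable is therefore needed.

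\section{Strong gravitational lensing and its observables}\label{s:lensing}

Suppose that the shadow is set by a nondegenerate outermost photon sphere, as in $(\ast)$. The deflection angle then has the expansion \cite{Bozza,Tsukamoto}
\begin{equation}
\alpha_D(u)=-\bar a\ln\Big(\frac u{u_{ph}}-1\Big)+\bar b+o(1).
\end{equation}
In our variables, the coefficients given in Ref.~\cite{Tsukamoto} read
\begin{equation}\label{ab}
\frac1{\bar a^{2}}=\frac{h\Delta}{2},\qquad
\bar b=-\pi+\bar a\ln\frac{2}{\bar a^2h}+2\int_0^1\Big[\frac1{\sqrt{R(\xi)}}-\frac{\bar a}{1-\xi}\Big]d\xi .
\end{equation}
Here $h$ and $\Delta$ are evaluated at $r_{ph}$, and $R(\xi)=\xi^2[F(r_{ph}/\xi)-1]$ with $u=u_{ph}$. For a lens at distance $D_{ol}$, the observables are \cite{Bozza}
\begin{equation}\label{obs}
\theta_\infty=\frac{u_{ph}}{D_{ol}},\qquad
r_{mag}=\frac{5\pi}{\bar a\ln10},\qquad
S=\theta_\infty\,e^{(\bar b-2\pi)/\bar a}.
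\end{equation}
When $M/D_{ol}$ is known, the pair $(\theta_\infty,r_{mag})$ is equivalent to $(u_{ph},\bar a)$. Adding $S$ is equivalent to adding $\bar b$.

The calculations simplify if we use the operator
\[
\mathcal Lv=\ddot v-\dot v-2v,
\]
which annihilates both Schwarzschild terms $1/r$ and $r^2$ of $F$. If $\dot v=\ell v$, then $\mathcal Lv=[(\ell-2)(\ell+1)+\dot\ell\,]v$. Applying this to the two terms of $F$, we obtain, at every radius,
\begin{equation}\label{LF}
\mathcal LF=-15\psi p(1-p)-\frac{r^2}{u^2G}\,Q(5\tau-2Q).
\end{equation}
At a photon sphere with $u^2V=1$ we have $F=1$, $\dot F=0$, $\ddot F=h\Delta$ and $r^2/(u^2G)=h$. Hence
\begin{equation}\label{kappa}
\kappa\equiv1-\frac1{\bar a^2}=-\frac12\mathcal LF=\frac{15}2\psi p(1-p)+\frac12hQ(5\tau-2Q).
\end{equation}
For the Bardeen black hole this reduces to $\kappa=5p$. For $\mu>0$, Eq.~(\ref{Qbounds}) gives $5\tau-2Q>\tau>0$. We have thus proved the following.

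\begin{result}\label{r:mag}
For every member of $\mathcal F$ with $\mu\ge0$, other than Schwarzschild, $\bar a>1$ at each nondegenerate maximum of $V$. Equivalently, $r_{mag}<5\pi/\ln10\simeq6.822$.
\end{result}

By the identity $\kappa=8\pi r_{ph}^2(\rho+p_t)$ of Ref.~\cite{Igata}, this says that the effective density $\rho$ and tangential pressure $p_t$ obey $\rho+p_t>0$ at the photon sphere. No energy condition was assumed in deriving it.

\subsection{Lensing observables along a curve of constant shadow}

Fix $g$, and fix $u$ with $u^2\le40$. We follow the curve $\mu=\mu_u(q,g)$, denoting $d/d(q^2)$ along it by a prime. Our aim is to show that $\kappa'>0$.

The two parameter derivatives of $F$ are
\begin{equation}
v_1=-\frac{\partial F}{\partial(q^2)}=\frac{3r^2}{(r^2+q^2)^{5/2}},\qquad
v_2=\frac{\partial F}{\partial\mu}=\frac{r^2}{u^2G^2(r^2+g^2)^{3/2}} .
\end{equation}
Their logarithmic derivatives are $\ell_1=5p-3$ and $\ell_2=3\tau-1-2Q$. Define
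\begin{align}
c&=\mathcal Lv_1/v_1=5(1-p)(2-7p),\\
I&=-\mathcal Lv_2/v_2=15\tau(1-\tau)+22\tau Q-12Q-6Q^2,\\
X&=\ell_2-\ell_1=2+3\tau-2Q-5p,\\
Z&=35\tau^2-15\tau-30\tau Q+8Q+6Q^2 .
\end{align}
Differentiating Eq.~(\ref{LF}) and evaluating at the photon sphere gives
\begin{equation}
\frac{d(\mathcal LF)}{d\ln r}=15\psi p(1-p)(3-7p)-hQZ .
\end{equation}

As equations for $(\ln r,\mu)$, the conditions $F=1$ and $\dot F=0$ have a Jacobian of modulus $v_2h\Delta$, which is nonzero by $(\ast)$. They therefore define a smooth local curve. By $(\ast)$ again, this curve is $\mu=\mu_u(q,g)$. Differentiating the two conditions gives
\begin{equation}
\mu'=\frac{v_1}{v_2},\qquad (\ln r_{ph})'=-\frac{v_1X}{h\Delta}.
\end{equation}
Equation~(\ref{kappa}) implies
\[
-2\kappa'=-\mathcal Lv_1+\mu'\mathcal Lv_2+(\ln r_{ph})'\,\frac{d(\mathcal LF)}{d\ln r}.
\]
Substituting, we arrive at
\begin{equation}\label{J}
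\kappa'=\frac{v_1}2J,\qquad
J=c+I+\frac X\Delta\Big[\frac{15\psi p(1-p)(3-7p)}{h}-QZ\Big].
\end{equation}
We will see that $X>0$ in all cases. The first term in the bracket is nonnegative, so it suffices to prove that
\begin{equation}
J_0\equiv c+I-\frac{XQZ}{\Delta}>0 .
\end{equation}

\emph{The case $\mu\le0$.} Write $x=-Q$, so that $0\le x<3(1-\tau)$. Since $p<1/5$, we have
\[
c>\tfrac{12}5,\qquad 1+3\tau+2x<X\le2+3\tau+2x .
\]
Using $I+Z=20\tau^2+8\tau x+4x$, we can write
\begin{equation}\label{J0}
J_0=c+20\tau^2+8\tau x+4x-Z\Big(1-\frac{Xx}{\Delta}\Big).
\end{equation}

Suppose first that $Z\le0$. The identity
\[
Z=6\big(x+\tfrac52\tau-\tfrac23\big)^2-\tfrac83+\tfrac52\tau(2-\tau)
\]
gives $x+\frac52\tau\le\frac43$, and so $X\le14/3$. Equation~(\ref{Dneg}) gives $\Delta>7x/3$, because $2-\frac{10}3x+\frac32x^2$ has negative discriminant. Thus $0\le Xx/\Delta\le2$, and the last term of Eq.~(\ref{J0}), with its sign, is at least $Z$. Therefore
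\begin{equation}
J_0\ge c+(55\tau^2-15\tau)+(6x^2-4x)>\tfrac{12}5-\tfrac{45}{44}-\tfrac23>0 .
\end{equation}

Suppose next that $Z>0$. The upper bound in Eq.~(\ref{Dneg}) and the lower bound on $X$ give
\[
1-\frac{Xx}{\Delta}\le\frac{6+x+2\tau x}{\Delta_0}.
\]
Using $c>2$ and expanding, we find
\begin{align}
\Delta_0J_0&>(2+20\tau^2+8\tau x+4x)\Delta_0-Z(6+x+2\tau x)\nonumber\\
&=12+90\tau(1-\tau)+(76-107\tau+35\tau^2+30\tau^3)\,x\nonumber\\
&\qquad+(-16+22\tau+20\tau^2)\,x^2+(2+4\tau)\,x^3 .
\end{align}
Since $16x^2\le48(1-\tau)x$, this is at least $12+(28-59\tau+35\tau^2)x$. The quadratic in $\tau$ has negative discriminant, so $J_0>0$.

\emph{The case $\mu>0$.} By Eq.~(\ref{Qbounds}) and $G>1/2$,
\begin{equation}\label{triangle}
\frac Q2\le\tau\le1-\frac Q3,\qquad 0<Q\le\frac65 .
\end{equation}
Since $p<1/9$, we have $c>440/81>5.43$. We also have
\[
0<2-\tau-5p\le X\le5-3Q .
\]
Equation~(\ref{Dpos}) then gives
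\begin{equation}
\tfrac52\Delta-X\ge\tfrac1{18}(70-206Q+165Q^2)>0,
\end{equation}
the discriminant again being negative. Consequently
\[
J_0\ge c+K,\qquad K=I-\tfrac52Q\max(Z,0).
\]
At fixed $Q$, the function $I$ is concave in $\tau$ and $Z$ is convex, so $K$ is concave. It is enough to bound $K$ at the two ends of the interval (\ref{triangle}).

At $\tau=Q/2\le3/5$ we have $I=5\tau^2-9\tau\ge-3.6$ and $Z=\tau(1-\tau)\le1/4$. Hence $K\ge-4.35$.

At $\tau=1-Q/3$ we have $I=15Q(1-Q)\ge-3.6$ and $Z=20-\frac{121}3Q+\frac{179}9Q^2$. These give
\begin{equation}
I-\tfrac52QZ=-\tfrac{108}{25}+\tfrac5{18}\big(\tfrac65-Q\big)\big(179Q^2-\tfrac{471}5Q+\tfrac{324}{25}\big)\ge-4.32,
\end{equation}
because $471^2<4\cdot179\cdot324$. Thus $K\ge-4.35$ at both ends, and $J_0>1$.

We have shown that $\kappa'>0$ in all cases. Because $\mu_u$ increases with $q$, the charges for which $(q,g,\mu_u)$ lies in $\mathcal F$ form an interval. The coefficient $\bar a$ is strictly increasing on that interval, and this proves our main statement.

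\begin{result}\label{r:unique}
Fix any $g>0$. Among the members of $\mathcal F$ with $u_{ph}\le2\sqrt{10}\,M$, the map
\[
(q,\mu)\longmapsto(u_{ph},\bar a)
\]
is one-to-one. Along each curve of constant shadow radius, $\mu$ increases strictly with $q$ and $r_{mag}$ decreases strictly.
\end{result}

The parameters are thus recovered by solving one monotone equation for $q$ and then evaluating Eq.~(\ref{muu}).

We can also compare with the Bardeen family without knowing $g$. For $u_e\le u\le3\sqrt3$, define $\bar a_B(u)$ by
\begin{equation}\label{curve}
\bar a_B=(1-5p)^{-1/2},\qquad u^2=\frac{27(1-p)^6}{1-3p},\qquad 0\le p\le p_e .
\end{equation}
Let $q_0$ be the Bardeen charge that gives the shadow radius $u$. Then $\mu_u(q_0,g)=0$ for every $g$, so each of the curves studied above passes through this same Bardeen black hole. Along each curve, both $\mu$ and $\bar a-\bar a_B(u)$ have the sign of $q-q_0$. Shadow radii outside $[u_e,3\sqrt3]$ are easier, because $u_{ph}$ increases with $\mu$ and lies in this interval when $\mu=0$. We obtain the following.

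\begin{result}\label{r:sign}
For every member of $\mathcal F$, whatever the value of $g$,
\begin{equation}
\operatorname{sgn}\mu=
\begin{cases}
+1, & u_{ph}>3\sqrt3,\\
\operatorname{sgn}\,[\,\bar a-\bar a_B(u_{ph})\,], & u_e\le u_{ph}\le3\sqrt3,\\
-1, & u_{ph}<u_e .
\end{cases}
\end{equation}
In particular, no member with $\mu\ne0$ shares both $\theta_\infty$ and $r_{mag}$ with a Bardeen or Schwarzschild black hole of the same mass and distance.
\end{result}

\subsection{Image separation}

There are three parameters and three observables, so one might expect $S$ to fix $g$. We now show that this fails arbitrarily close to the Schwarzschild black hole.

We label black holes by the values of $(p,\eta,s)$ at the photon sphere. The parameters are recovered from
\begin{gather}
Q=\frac{3s\eta}{1-\eta},\qquad \psi=\frac{2-Q}{3-Q-3p},\qquad r_{ph}=\frac{2(1-p)^{3/2}}{\psi},\nonumber\\
q^2=\frac{p\,r_{ph}^2}{1-p},\qquad g^2=\frac{\tau r_{ph}^2}{s},\qquad \mu=\eta\,(r_{ph}^2+g^2)^{3/2}.
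\end{gather}
Let $s$ range over a compact interval in $(0,1)$, and let $p\ge0$ and $\eta$ be small. These parameters then lie in $\mathcal F$, and $(\ast)$ applies.

We have $u_{ph}^2=4(1-p)^3/[\psi^2h(1-\eta)]$, and $\psi^2h$ is stationary at $\psi=2/3$. Together with Eq.~(\ref{kappa}), this gives, to first order in $p$ and $\eta$,
\begin{equation}\label{linear}
\ln\frac{u_{ph}^2}{27}=\eta-3p,\qquad \kappa=5p+\frac52s\tau\eta .
\end{equation}

The function $R$ in Eq.~(\ref{ab}) is
\begin{equation}
R=\frac{\psi\,\xi^3}{(1-p+p\xi^2)^{3/2}}+\frac{h(1-\eta)}{1-\eta\chi}-\xi^2,\qquad
\chi=\frac{\xi^3}{(s+\tau\xi^2)^{3/2}} .
\end{equation}
At $p=\eta=0$ it equals $(1-\xi)^2(1+2\xi)/3$. For small $p$ and $\eta$, the quotient $R/(1-\xi)^2$ is smooth and positive on $0\le\xi\le1$, and it equals $\bar a^{-2}$ at $\xi=1$. Hence $\bar b$ is a smooth function of $(p,\eta,s)$, with
\begin{equation}
\bar b=\bar b_S+\lambda_0\,p+\lambda(s)\,\eta+O(p^2+\eta^2).
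\end{equation}
Here $\bar b_S$ is the Schwarzschild value. The constant $\lambda_0$ does not depend on $s$, because $s$ drops out when $\eta=0$.

At $p=\eta=0$ we have $\partial_\eta h=s/3$, $\partial_\eta\bar a=\frac54s\tau$ and $\partial_\eta R=-N/3$, where
\[
N=1-\chi-s(1-\xi^3).
\]
Differentiating Eq.~(\ref{ab}) therefore gives
\begin{equation}\label{lambda}
\lambda(s)=\frac54s\tau(\ln6-2)-s+\int_0^1\Big[\frac{\sqrt3\,N}{(1-\xi)^3(1+2\xi)^{3/2}}-\frac{5s\tau}{2(1-\xi)}\Big]d\xi .
\end{equation}
The pole cancels, since $N=\frac{15}2s\tau(1-\xi)^2+O((1-\xi)^3)$. The function $\lambda$ is continuous on $(0,1]$. At $s=1$ we have $N=0$, so $\lambda(1)=-1$.

Now let $s\to0$. On $\frac12\le\xi\le1$ the integrand is smooth in $(\xi,s)$ up to $s=0$, where it vanishes. This part of the integral is therefore $O(s)$, and
\begin{equation}
\lambda(s)=\int_0^{1/2}\frac{\sqrt3\,(1-\chi)}{(1-\xi)^3(1+2\xi)^{3/2}}\,d\xi+O(s).
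\end{equation}
We have $0\le1-\chi\le1$, and $\chi\to1$ for each $\xi>0$. Dominated convergence gives $\lambda(s)\to0$. On the other hand, $\chi\le(3/2)^{-3/2}$ whenever $\xi\le\sqrt s\le1/2$. The integral is thus at least a positive constant times $\sqrt s$, and $\lambda(s)/s\to+\infty$.

Prescribe $u_{ph}^2=27$ and $\kappa=5\varepsilon$, with $\varepsilon>0$ small. By Eq.~(\ref{linear}) and the implicit function theorem, there is a solution depending continuously on $s$, with
\[
p=\frac{\varepsilon}{1+\frac32s\tau}+O(\varepsilon^2),\qquad \eta=3p+O(\varepsilon^2).
\]
Along this family,
\begin{equation}
\bar b=\bar b_S+\varepsilon B(s)+O(\varepsilon^2),\qquad B(s)=\frac{\lambda_0+3\lambda(s)}{1+\frac32s\tau},
\end{equation}
uniformly on the chosen interval of $s$.

The properties of $\lambda$ show that $B(s)\to\lambda_0$ as $s\to0$, that $B(s)>\lambda_0$ for small $s$, and that $B(1)=\lambda_0-3$. We can therefore choose $0<s_1<s_2<s_3<1$ with
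\[
B(s_2)>\max\{B(s_1),B(s_3)\}.
\]
Take $[s_1,s_3]$ as the compact interval. For small $\varepsilon$, the exact coefficient $\bar b$ satisfies the same inequality. Every value strictly between its two sides is then attained once in $(s_1,s_2)$ and again in $(s_2,s_3)$. The inequality is strict, so it persists under small changes of the prescribed $u_{ph}$ and $\kappa$. This proves the following.

\begin{result}\label{r:twins}
There is a nonempty open set of triples $(\theta_\infty,S,r_{mag})$, with the Schwarzschild triple in its closure, each of which is produced exactly by at least two different members of $\mathcal F$. The two black holes have the same mass and distance, and both have $q>0$ and $\mu>0$.
\end{result}

By Result~\ref{r:unique}, the two black holes must have different values of $g$.

\subsection{Einstein ring and time delay}

In the strong deflection approximation, the relativistic Einstein rings and the leading delay between successive images on the same side are \cite{Bozza,Mancini}
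\begin{equation}
\theta_n^E=\theta_\infty\big(1+e^{(\bar b-2n\pi)/\bar a}\big),\qquad \Delta T_{2,1}=2\pi u_{ph}.
\end{equation}
Both depend on the metric only through $u_{ph}$, $\bar a$ and $\bar b$. They therefore agree for the two black holes of Result~\ref{r:twins}. If the mass is known, the delay can replace $\theta_\infty$ in Results~\ref{r:unique} and \ref{r:sign}, and the distance is then not needed.

\section{Comparison with observation}\label{s:comparison}

Reference~\cite{Molla} proposed an enhanced relative magnification as a signature of the modified Bardeen black hole. Its main example has $\tilde\mu=3$, $\tilde g=0.2$ and $r_{mag}\simeq9$. For these parameters Eq.~(\ref{rs}) gives $r_s/2M\simeq1.43$, whereas $r_+/2M\le1$. The example is therefore a naked singularity. Result~\ref{r:mag} shows that no regular black hole with $\mu>0$ has this signature. The only entries with $\mu>0$ in the tables of Ref.~\cite{Molla} that satisfy $\mu<g^3$ are those with $\tilde\mu=1$ and $\tilde g=1.2$. They all have $\bar a>1$, in agreement with Result~\ref{r:mag}.

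The effect available in the regular family is nevertheless large. Consider black holes with exactly the Schwarzschild shadow, which lies in both bands (\ref{bands}). By Result~\ref{r:shadow}, they exist for all $q\in[0,q_e]$ once $g^2\ge81/2$. Take $q=q_e$ and let $g\to\infty$. Since $P=2-Q\ge4/5$, the radius $r_{ph}$ stays bounded, and so $Q\le3s\to0$. It follows that $p\to p_e$ and $\kappa\to5p_e$, which gives $r_{mag}\to4.808$. Thus every value of $r_{mag}$ between $4.81$ and $6.82$ occurs for a regular black hole whose shadow is identical to Schwarzschild's.

For small deviations from Schwarzschild, Eq.~(\ref{linear}) gives the first-order estimate
\begin{equation}
\Big(1+\frac32s\tau\Big)\eta=\ln\frac{u_{ph}^2}{27M^2}+\frac35\Big(1-\frac1{\bar a^2}\Big).
\end{equation}
Since $0\le s\tau\le1/4$, the two observables fix $\eta=1-G(r_{ph})$ to within a factor of $11/8$ at this order, even when $g$ is unknown.

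These conclusions rest on the same idealizations as Ref.~\cite{Molla}. The black hole does not rotate, light follows geodesics of Eq.~(\ref{metric}), and the mass and distance are known independently. The bands (\ref{bands}) also identify the observed ring with the shadow. Applying Results~\ref{r:unique} and \ref{r:sign} requires a measurement of $r_{mag}$, or equivalently of the photon-ring Lyapunov exponent $\pi/\bar a$. This is a goal of future interferometers \cite{Walia25}.

\section{Results and conclusions}\label{s:conclusions}

We have studied what the shadow and the strong deflection observables reveal about a regular modified Bardeen black hole. The shadow alone allows exactly the region described by Eq.~(\ref{muu}). At $g/2M=0.2$, the shadow and regularity confine $\mu$ to much shorter intervals than were reported before. For $g\ge6.25M$, the shadows of M87* and Sgr~A* leave the charge unconstrained.

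The relative magnification removes this degeneracy. At any fixed $g$, the pair $(\theta_\infty,r_{mag})$ determines $|q|$ and $\mu$ uniquely for shadow radii up to $2\sqrt{10}\,M$. Without knowledge of $g$, and for any shadow radius, the pair determines the sign of $\mu$. In the plane of these two observables, the Bardeen black holes lie on the explicit curve (\ref{curve}), and no regular black hole with $\mu\neq0$ lies on it. The distinguishability suggested by the examples of Ref.~\cite{Molla} therefore holds throughout the regular family. For $\mu>0$, however, $r_{mag}$ is lower than the Schwarzschild value rather than higher.

The assumption that $g$ is fixed cannot be removed by adding $S$, the Einstein rings or the leading time delay, because different black holes can agree in all of them. Two questions remain open. We have not decided whether Result~\ref{r:unique} extends to larger shadows, where several photon spheres can occur. We also do not know the largest number of black holes that can share one triple of observables.

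\end{document}
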